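\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Stable knotted vortices in systems of nonlinear scalar field equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct one nonlinearity $G:\C^5\to\R$, depending only on the moduli of the five fields, such that for every link $L$ the systems
$$i\partial_t\psi+\Delta\psi+\nabla G(\psi)=0,\qquad \partial_t^2\psi-\Delta\psi+\psi=\nabla G(\psi)\qquad\hbox{in }\R\times\R^3$$
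have an orbitally stable standing wave whose whole vortex set is isotopic to $L$. No external potential, gauge field or higher derivative term is present. We also realize each link by a stable standing wave of a Lorentz invariant scalar field theory whose potential is a polynomial of degree four. In the plane, two fields suffice for stable vortex solitons of any prescribed winding number. These are nonradial local minimizers of a problem whose global minimizers must be radial. The proofs combine a pinned vortex link with a rigid tetrahedron of solitons, whose densities serve as coordinates.
\end{abstract}

{\bf MSC 2020:} Primary: 35Q55, 35B35. Secondary: 35J50, 35L71, 57K10.

{\bf Key words:} Nonlinear scalar field equations, vortex knots, orbital stability, Q-balls, nonradial local minimizers.

\section*{Introduction}
\setcounter{section}{1}

We consider the Schr\"odinger and Klein--Gordon systems
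\begin{align}
i\partial_t\psi+\Delta\psi+\nabla G(\psi)&=0,\label{NLS}\\
\partial_t^2\psi-\Delta\psi+\psi-\nabla G(\psi)&=0\label{KG}
\end{align}
in $\R\times\R^N$, $N\in\{2,3\}$. The field $\psi$ takes values in $\F=\C^k\times\R^l$, with $l=0$ for \eqref{NLS}. The gradient refers to the real scalar product, and $G$ satisfies the following conditions.
\begin{itemize}
\item[(G1)] $G\in C^2(\F,\R)$, $G(0)=0$, $\nabla G(0)=0$ and $|D^2G(z)|\le C(1+|z|^2)$.
\item[(G2)] $G$ is {\em phase invariant}: it is unchanged by $z_j\mapsto e^{i\alpha}z_j$ for each $j\le k$.
\end{itemize}
Both problems are locally well posed in the energy space, $H^1$ and $H^1\times L^2$ respectively. The energy and the $k$ charges are conserved, and a solution continues as long as its norm stays bounded, see e.g.\ \cite{Caz}. {\em Standing waves} have the form $\psi_j=e^{i\omega_jt}u_j$ for \eqref{NLS} and $\psi_j=e^{i\Omega_jt}u_j$ for \eqref{KG}, where $\Omega_j^2=1-\omega_j$ and $\Omega_j=0$ for the real fields. In both cases $u\in H^1(\R^N,\F)$ solves
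\begin{equation}\label{eq}
-\Delta u_j+\omega_ju_j=\nabla_jG(u),\qquad j=1,\dots,k+l.
\end{equation}
Let $\Gamma$ be the group generated by the phase rotations, the translations and, if $N=3$, the rotations of $\R^3$. A standing wave is {\em stable} if for every $\eps>0$ all data sufficiently close to it in the energy space produce global solutions that stay within distance $\eps$ of its $\Gamma$-orbit.

A {\em link} is a compact smooth one-dimensional submanifold of $\R^3$ without boundary. We say that $u$ has {\em vortex link} $L$ if $u_1,\dots,u_{k-1}$ have no zeros, $0$ is a regular value of $u_k$, and $u_k^{-1}(0)$ is ambient isotopic to $L$. Our first result realizes all links in a single system.

\begin{Th}\label{Th1}
Let $N=3$, $\F=\C^5$ and $\delta>0$. There is a compactly supported $P\in C^2(\C^5)$, smooth outside the origin and with $\|P\|_{C^2}\le\delta$, such that
\begin{equation}\label{G}
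G(z)=\frac13\sum_{j=1}^4|z_j|^3+P(z)
\end{equation}
satisfies (G1), (G2) and has the following property. For every link $L$ there are $\omega_1,\dots,\omega_5\in(0,1)$ and a solution of \eqref{eq} with vortex link $L$, whose standing wave is stable both for \eqref{NLS} and for \eqref{KG}.
\end{Th}

The question whether a knotted vortex can be stable goes back to Kelvin \cite{Kelvin}. For the Gross--Pitaevskii equation the numerical evidence is negative, since the knots simulated by Kleckner, Kauffman and Irvine \cite{KKI} untie by reconnection. Whether all knotted vortices are intrinsically unstable is asked in \cite{KSI}, and their stability is among the open questions of \cite{POB}. Knots of non-Abelian vortices in spinor condensates are studied by topological and numerical means in \cite{AZM,KNKN}.

Existence is better understood. Enciso and Peralta-Salas \cite{EP} constructed steady Euler flows with vortex tubes of any link type. With Hartley \cite{EHP} they realized any link as a part of the nodal set of an eigenfunction of the harmonic oscillator. These results do not address dynamical stability. Lin and Yang \cite{LY} obtained minimizers of the Faddeev energy \cite{FN} for infinitely many Hopf invariants, without identifying knot types. As far as we know, no knotted vortex has been proved stable for a system of the form \eqref{NLS} or \eqref{KG}.

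The Faddeev model relies on a nonrenormalizable term with four derivatives. Eto, Hamada and Nitta \cite{EHN} found linked solitons numerically in a model with a gauge field and a Chern--Simons coupling. We show that scalar fields with a quartic potential, that is, with renormalizable interactions, are enough.

\begin{Th}\label{Th2}
For every link $L$ there are $l\ge0$ and a phase invariant polynomial $U$ of degree four on $\C^5\times\R^l$, with a nondegenerate local minimum $U(0)=0$ and with $U(z)\to\infty$ as $|z|\to\infty$, such that
$$\partial_t^2\psi-\Delta\psi+\nabla U(\psi)=0\qquad\hbox{in }\R\times\R^3$$
has a stable standing wave with vortex link $L$.
\end{Th}

In the plane, Pego and Warchall \cite{PW} gave evidence that some vortex solitons of a single Schr\"odinger equation are spectrally stable. Cuccagna and Maeda \cite{CM} described a mechanism by which these can still be orbitally unstable. Stable localized vortices are known for the sphere-valued Landau--Lifshitz equation \cite{GS}. For vector-valued fields, Lopes \cite{Lopes} and Mari\c s \cite{Maris} proved that global minimizers of Euclidean invariant problems with one constraint are radial. The next result shows that this fails for local minimizers. Let
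$$J(v)=\int_{\R^N}\frac12|\nabla v|^2+\frac12\sum_j\omega_j|v_j|^2-G(v)\,dx .$$

\begin{Th}\label{Th3}
Let $N=2$, $\F=\C^2$ and let $m\ge1$ be an integer. There are a phase invariant $P\in C_0^\infty(\C^2\setminus\{0\})$ and $\omega_1,\omega_2\in(0,1)$ such that \eqref{eq} with $G=\frac13|z_1|^3+P$ has a solution
$$u=\big(f_1(|x|),\,f_2(|x|)e^{im\theta}\big),\qquad f_1,f_2\not\equiv0,$$
where $\theta$ is the polar angle. It is a local minimizer of $J$ under the single constraint $\int|v_1|^2=\int|u_1|^2$. Its standing wave is stable both for \eqref{NLS} and for \eqref{KG}.
\end{Th}

Let us say what is not claimed. The potentials are constructed for the purpose, and the results say nothing about the cubic Gross--Pitaevskii equation or the Euler equations. In Theorem \ref{Th2} the potential depends on $L$, and the origin need not be its global minimum. Stability is meant in the energy norm, which does not control the zero set of a perturbed solution.

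Replacing each complex field by its modulus lowers the energy of a vortex. So we have to find local minimizers, in a problem where nothing is fixed in space. Our approach is to pin the link first by coefficients that depend on $x$. We say that $\sigma\in H^1(\R^3,\C)$ {\em carries} $L$ (possibly $L=\emptyset$) if
\begin{itemize}
\item $-\Delta\sigma+a\sigma=0$ for a bounded real function $a$, so that $\sigma\in C^1$;
\item $0$ is a regular value of $\sigma$, and $\sigma^{-1}(0)$ is ambient isotopic to $L$;
\item for some ball $B$ we have $\re\sigma>0$ on $\partial B$ and $\inf_{\R^3\setminus B}a>0$.
\end{itemize}

\begin{Prop}\label{pin}
For every link $L$ there is a real $W\in C_0^\infty(\R^3\times\R)$ such that
\begin{equation}\label{F}
F(\sigma)=\int\frac12|\nabla\sigma|^2+\frac12|\sigma|^2+W(x,|\sigma|^2)\,dx
\end{equation}
has a critical point $\sigma$ that carries $L$, and $F''(\sigma)$ is coercive in $H^1$ on the $L^2$-orthogonal complement of $i\sigma$.
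\end{Prop}

In particular, every link is isotopic to the whole nodal set of a bound state of some Schr\"odinger operator with a smooth potential. We prove Proposition \ref{pin} in Section \ref{sec:pin}. In Section \ref{sec:main} we remove the dependence on $x$. Four solitons are centered at the vertices of a tetrahedron, so that their densities determine $x$. The one relation among these densities gives a local interaction that makes the tetrahedron rigid. In Section \ref{sec:quartic} we lower the degree of a polynomial potential step by step, by adding heavy real fields.

Several of these ideas have earlier forms. The trapping of one field by another appears in \cite{FLS,Witten}, and pinned vortex lines are obtained as local minimizers in \cite{MSZ}. Tao \cite{Tao} designs a potential on the range of a prescribed solution. Lowering the order of an interaction through heavy mediators is familiar in physics, cf.\ \cite{OT}. The stability argument of Section \ref{sec:min} is the Lyapunov method of \cite{GSS,We86}.

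\section{Nondegenerate minima and stability}\label{sec:min}

Let $H=H^1(\R^N,\F)$ with norm $\|\cdot\|$. We write $|\cdot|_p$ for the $L^p$-norm, $\la\cdot,\cdot\ra$ for the real $L^2$-product, and $T^\perp\subset H$ for the $L^2$-orthogonal complement of $T$. Under (G1), $J$ is of class $C^2$ on $H$.

In Lemma \ref{slice}, $\Gamma$ may be any Lie group of rigid motions and phase rotations. Let $d=\dim\Gamma$. We call $T=\mathrm{span}\{e_1,\dots,e_d\}\subset L^2$ a {\em gauge at} $u$ if the maps $\Gamma\ni\gamma\mapsto\gamma e_i\in L^2$ are $C^1$ and $\gamma\mapsto(\la u,\gamma e_i\ra)_{i\le d}$ has an invertible differential at the identity. Then $T$ is a gauge at all points near $u$ as well. A critical point $u$ of a $\Gamma$-invariant $C^2$ functional $\cA$ is a {\em nondegenerate minimum} if $\cA''(u)$ is coercive on $T^\perp$ for some gauge $T$ at $u$.

\begin{Lem}\label{slice}
Let $T$ be a gauge at $u$. All functionals below are $\Gamma$-invariant and $C^2$.\\
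(a) There is a neighborhood $\mathcal U$ of $u$ such that every local minimizer $v\in\mathcal U$ of a functional on $u+T^\perp$ is a local minimizer on $H$.\\
(b) If $u$ is a nondegenerate minimum of $\cA$, then $\cA(v)-\cA(u)\ge c\dist(v,\Gamma u)^2$ near $\Gamma u$, with $c>0$.\\
(c) Suppose that $\cA_n'(u)\to0$ and that, for some $c,s>0$,
$$\cA_n''(v)[w,w]\ge c\|w\|^2\qquad\hbox{for }w\in T^\perp,\ \|v-u\|\le s.$$
Then for large $n$ the functional $\cA_n$ has a nondegenerate minimum $u_n$, with gauge $T$, and $\|u_n-u\|\le\|\cA_n'(u)\|/c$. In particular, nondegenerate minima persist under perturbations that are small in $C^2$ on a ball around $u$.
\end{Lem}
\begin{proof}
Apply the implicit function theorem to $(\gamma,v)\mapsto(\la v,\gamma^{-1}e_i\ra-\la u,e_i\ra)_i$. It gives a continuous map $v\mapsto\gamma(v)$ on a neighborhood $\mathcal U$ of $u$ with $\gamma(v)v\in u+T^\perp$, and $\gamma(v)$ is the identity if $v\in u+T^\perp$. The map $v\mapsto\gamma(v)v$ is continuous in $H$ and preserves invariant functionals. This proves (a) and, with Taylor's formula on $u+T^\perp$, also (b).

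In (c), $\cA_n$ is uniformly convex on the closed ball of radius $s$ in $u+T^\perp$, so it has a minimizer $u_n$ there. Since $\cA_n'(u_n)[u_n-u]\le0$, convexity yields $c\|u_n-u\|^2\le-\cA_n'(u)[u_n-u]$. Thus $u_n\to u$, and $u_n$ is a critical point by (a).
\end{proof}

For \eqref{KG} we put $U(z)=\frac12|z|^2-G(z)$ and, given $q_1,\dots,q_k>0$,
\begin{equation}\label{AU}
\cA_U(v)=\int_{\R^N}\frac12|\nabla v|^2+U(v)\,dx+\sum_{j\le k}\frac{q_j^2}{2|v_j|_2^2}.
\end{equation}
Critical points of $\cA_U$ are the solutions of \eqref{eq} with $\Omega_j=q_j/|u_j|_2^2$.

\begin{Lem}\label{stab}
Let $u$ solve \eqref{eq} with $u_1,\dots,u_k\not\equiv0$. Suppose that for a gauge $T$ at $u$ and some $\Lambda,c>0$,
\begin{equation}\label{coer}
J''(u)[w,w]+\Lambda\sum_{j\le k}\la u_j,w_j\ra^2\ge c\|w\|^2\qquad\hbox{for }w\in T^\perp.
\end{equation}
(a) If $l=0$, then the standing wave of \eqref{NLS} is stable.\\
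(b) If $4(1-\omega_j)\ge\Lambda|u_j|_2^2$ for $j\le k$, then $u$ is a nondegenerate minimum of $\cA_U$ with $q_j=\sqrt{1-\omega_j}\,|u_j|_2^2$.\\
(c) Every nondegenerate minimum of $\cA_U$ gives a stable standing wave of \eqref{KG}.
\end{Lem}
\begin{proof}
(a) By \eqref{coer}, $u$ is a nondegenerate minimum of
\begin{equation}\label{pen}
J(v)+\frac\Lambda8\sum_{j\le k}\big(|v_j|_2^2-|u_j|_2^2\big)^2 .
\end{equation}
This functional is conserved by \eqref{NLS}. By Lemma \ref{slice} (b) and continuity in time, a solution that starts close to $u$ stays close to $\Gamma u$. Hence it is also global.

(b) This follows from $\cA_U''(u)[w,w]=J''(u)[w,w]+\sum_{j\le k}4\Omega_j^2|u_j|_2^{-2}\la u_j,w_j\ra^2$.

(c) Let $q_j'=\la\partial_t\psi_j,i\psi_j\ra$ be the conserved charges of a solution. Its energy equals $\cA_U(\psi)$, formed with $q'$ in place of $q$, plus
\begin{equation}\label{kin}
\frac12\sum_{j\le k}\big|\partial_t\psi_j-iq_j'|\psi_j|_2^{-2}\psi_j\big|_2^2+\frac12\sum_{j>k}|\partial_t\psi_j|_2^2.
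\end{equation}
If the data are within $\delta$ of the standing wave, then $q'-q$ and the excess of the energy over $\cA_U(u)$ are $O(\delta)$. As long as $\psi(t)$ is near $\Gamma u$, Lemma \ref{slice} (b) shows that $\dist(\psi(t),\Gamma u)^2$ and \eqref{kin} are $O(\delta)$. We conclude as in (a).
\end{proof}

\begin{Lem}\label{carry}
Let $\sigma\in H^1(\R^3,\C)$ solve $-\Delta\sigma+a\sigma=0$ with $a$ real and bounded.\\
(a) If $\re\sigma>0$ on $\partial B$ and $\inf_{\R^3\setminus B}a>0$, then $\re\sigma>0$ outside $B$.\\
(b) Suppose that $\sigma$ carries $L$. If $-\Delta\sigma_n+a_n\sigma_n=0$ with $a_n$ real, $a_n\to a$ uniformly and $\sigma_n\to\sigma$ in $H^1$, then $\sigma_n$ carries $L$ for large $n$.
\end{Lem}
\begin{proof}
Part (a) is the maximum principle for $\re\sigma$, which solves the same equation. In (b), $(1-\Delta)(\sigma_n-\sigma)\to0$ in $L^2$, so $\sigma_n\to\sigma$ in $H^2\subset L^\infty$. Then $(1-\Delta)(\sigma_n-\sigma)\to0$ in $L^\infty$, so $\sigma_n\to\sigma$ in $C^1$. For large $n$, zero is a regular value of each $(1-t)\sigma+t\sigma_n$, $t\in[0,1]$, on $\overline B$, and it is not attained on $\partial B$. Hence the zero sets in $B$ are ambient isotopic. By (a) there are no zeros outside $B$.
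\end{proof}

\section{Proof of Proposition \ref{pin}}\label{sec:pin}

We first show that a bound state with a zero set of codimension two becomes a minimum once its modulus is pinned.

\begin{Lem}\label{mod}
Let $\sigma_*\in H^1(\R^N,\C)$ be bounded and $C^1$, and let its zero set $Z$ be a link ($N=3$) or a point ($N=2$). Suppose that $-\Delta\sigma_*+(1+V)\sigma_*=0$, where $V=V_1+V_2$ is real and locally bounded off $Z$, $|V_2|\le\frac14$, and $w\mapsto\int |V_1||w|^2$ is weakly continuous on $H^1$. Then there is a radial $\zeta\in C_0^\infty(\R^N)$, $\zeta\ge0$, such that
$$q(w)+2\int\zeta\,(\re\bar\sigma_*w)^2\,dx,\qquad q(w):=\int|\nabla w|^2+(1+V)|w|^2\,dx,$$
is coercive on $\{i\sigma_*\}^\perp$.
\end{Lem}
\begin{proof}
Take radial $\zeta_n\ge0$ with $\zeta_n\ge n$ on $B_n$. If the claim fails, there are $w_n\perp i\sigma_*$ with $\|w_n\|=1$ and $q(w_n)+2\int\zeta_n(\re\bar\sigma_*w_n)^2\le1/n$. We may assume that $w_n\rightharpoonup w$. Then $\re\bar\sigma_*w=0$ and $q(w)\le0$. Since $q(w_n)\ge\frac34+\int V_1|w_n|^2$, we also have $w\ne0$.

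Write $w=i\varphi\sigma_*$ off $Z$, with $\varphi$ real. If $w$ is bounded and compactly supported off $Z$, then testing the equation with $\varphi^2\sigma_*$ gives $q(w)=\int|\sigma_*|^2|\nabla\varphi|^2$. In general, $Z$ has zero capacity. Hence $w$ is an $H^1$-limit of such functions, obtained by multiplying $w\min\{1,b/|w|\}$, $b\to\infty$, by real cut-offs. By lower semicontinuity $\int|\sigma_*|^2|\nabla\varphi|^2\le q(w)\le0$. As $\R^N\setminus Z$ is connected, $\varphi$ is constant. This contradicts $0\neq w\perp i\sigma_*$.
\end{proof}

Let $N=3$, $r=\dist(\cdot,L)$, and let $1_\eps$ be the indicator function of $\{r<\eps\}$. Put $K(x)=e^{-|x|}/|x|$, so that $g=K/(4\pi)$ is the Green function of $1-\Delta$.

\begin{proof}[Proof of Proposition \ref{pin}]
{\em Step 1. A conserved current.} We may assume that $L\subset B_1$. There is a smooth $\tau_0:\R^3\to\C$ with regular value $0$, with $\tau_0^{-1}(0)=L$ and with $\tau_0=1$ outside $B_1$. It is obtained by letting the phase increase by $2\pi$ across a thin neighborhood of a Seifert surface in $B_1$. For $M>1$ take a smooth $\mu>0$ with $\mu=1$ on $B_1$ and $\mu=MK$ outside $B_2$. Set
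$$\tau=\mu\tau_0,\qquad\rho=|\tau|^2,\qquad \jmath=\im(\bar\tau\nabla\tau).$$
The field $\jmath$ is supported in $\overline B_1$, and $\int|\jmath|^2/\rho\le C_0:=\int|\nabla\tau_0|^2$.

Project $-\jmath/\rho$ in $L^2(\rho\,dx)$ onto the closure of the gradients of test functions. By the local weighted Poincar\'e inequality (see the Appendix), the projection is the gradient of a function $\phi$ that lies locally in the weighted Sobolev space. Thus
\begin{equation}\label{cons}
\dv(\rho\nabla\phi+\jmath)=0,\qquad\int\rho|\nabla\phi|^2\,dx\le C_0,
\end{equation}
and $\phi$ is smooth off $L$.

Outside $B_2$ we have $\dv(K^2\nabla\phi)=0$ and $\int_{|x|>2} K^2|\nabla\phi|^2\le C_0/M^2$. After subtracting a constant, interior estimates give $|\phi|\le b:=C/M$ on $\partial B_3$, with $C$ independent of $M$. Test the equation outside $B_3$ with $\min\{(\pm\phi-b)_+,1\}$ times a cut-off at infinity. The error from the cut-off tends to $0$ because $K\in L^2$, so $|\phi|\le b$ outside $B_3$. Since $\nabla\log K$ is bounded there, interior estimates give $|\nabla\phi|\le C/M$ outside $B_4$. We fix $M$ such that
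\begin{equation}\label{far}
|\phi|\le1,\quad|\nabla\phi|\le\tfrac12\qquad\hbox{outside }B_4.
\end{equation}
Near $L$ we have $|\dv\jmath|=|\im(\bar\tau\Delta\tau)|\le Cr$. By Lemma \ref{holder}, $\phi$ is continuous and $|\nabla\phi|\le Cr^{\alpha-1}$ near $L$, for some $\alpha\in(0,1)$.

{\em Step 2. A bound state with a singular potential.} Let $\sigma_*=\tau e^{i\phi}$. Near $L$ we have $\nabla\sigma_*=e^{i\phi}\nabla\tau+O(r^\alpha)$. Hence $\sigma_*\in C^1\cap H^1$ has regular value $0$ and zero set $L$. By \eqref{cons} the current $\im(\bar\sigma_*\nabla\sigma_*)=\jmath+\rho\nabla\phi$ is divergence free. Therefore
$$V:=\frac{\Delta\sigma_*}{\sigma_*}-1=\re\frac{\Delta\tau}{\tau}-1-\frac{2\jmath\cdot\nabla\phi}{\rho}-|\nabla\phi|^2$$
is real and smooth off $L$. It satisfies
\begin{equation}\label{V}
|V|\le Cr^{\alpha-2}\ \hbox{ near }L,\qquad V=-|\nabla\phi|^2\in[-\tfrac14,0]\ \hbox{ outside }B_4.
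\end{equation}
Since $\sigma_*\in C^1$, the equation $-\Delta\sigma_*+(1+V)\sigma_*=0$ holds weakly in all of $\R^3$. By the Schur test, $\int Y|w|^2\le|g*Y|_\infty\|w\|^2$ for $Y\ge0$. So Lemma \ref{kernel} gives
\begin{equation}\label{form}
\int r^{\alpha-2}1_\eps|w|^2\,dx\le C\eps^\alpha|\log\eps|\,\|w\|^2.
\end{equation}
Thus Lemma \ref{mod} applies with $V_1=V$ in $B_4$ and $V_1=0$ elsewhere. We fix the resulting $\zeta$.

{\em Step 3. Removal of the singularity.} Take $\chi_\eps\in C_0^\infty(\R^3\setminus L)$ with $0\le\chi_\eps\le1$, $\chi_\eps=0$ on $\{r\le\eps/2\}$ and $\chi_\eps=1$ on $\{r\ge\eps\}\cap B_{1/\eps}$. Let $V_\eps=\chi_\eps V$ and
$$F_\eps(\sigma)=\int\frac12|\nabla\sigma|^2+\frac12(1+V_\eps)|\sigma|^2+\frac14\zeta\,(|\sigma|^2-\rho)^2\,dx.$$
By \eqref{V} we have $V_\eps\ge V-Cr^{\alpha-2}1_\eps$. In view of \eqref{form} and Lemma \ref{mod}, $F_\eps''(\sigma)$ is coercive on $\{i\sigma_*\}^\perp$, uniformly for small $\eps$ and for $\sigma$ in a fixed ball around $\sigma_*$. Moreover $F_\eps'(\sigma_*)=f_\eps:=(V_\eps-V)\sigma_*$, and
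$$|f_\eps|\le Cr^{\alpha-1}1_\eps+CK\,1_{\{|x|>1/\eps\}}.$$
Put $b_\eps=\eps^{1+\alpha/2}$. By Lemma \ref{kernel}, both $|f_\eps|_1$ and $\big|g*|f_\eps|\big|_\infty$ are $O(b_\eps)$. Their product bounds $\|f_\eps\|^2_{H^{-1}}$. Lemma \ref{slice} (c), with $\Gamma=S^1$ and $T=\R\,i\sigma_*$, gives a nondegenerate minimum $\sigma_\eps=\sigma_*+w$ of $F_\eps$ with $\|w\|\le Cb_\eps$. By elliptic regularity $\sigma_\eps$ is smooth and bounded.

We need convergence in $C^1$. We have
\begin{equation}\label{w}
w=-g*(f_\eps+V_\eps w+n_\eps),\qquad n_\eps=\zeta\,(|\sigma_\eps|^2-\rho)\sigma_\eps,
\end{equation}
with $|n_\eps|\le C(|w|+|w|^3)$ and hence $|n_\eps|_2\le Cb_\eps$. Fix $\delta>0$ with $|g*(|V|1_\delta)|_\infty\le\frac12$. Since $g\in L^2$ and $V$ is bounded on $\{r\ge\delta\}$, \eqref{w} yields $|w|_\infty\le Cb_\eps+\frac12|w|_\infty$. Thus $|w|_\infty\le Cb_\eps$.

Next, $|V_\eps|\le C\eps^{-1}r^{\alpha-1}1_\delta+C$ and $\nabla g\in L^1$. Differentiating \eqref{w} and using Lemma \ref{kernel} again, we obtain
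$$|\nabla w|_\infty\le C\big(\eps^\alpha+\eps^{-1}b_\eps+b_\eps\big)\to0 .$$
For small $\eps$, the zero set of $\sigma_\eps$ in $B_4$ is therefore regular and isotopic to $L$. By \eqref{far}, $\re\sigma_\eps>0$ on $\partial B_4$. The coefficient $a=1+V_\eps+\zeta(|\sigma_\eps|^2-\rho)$ is at least $\frac12$ outside $B_4$. By Lemma \ref{carry} (a), $\sigma=\sigma_\eps$ carries $L$.

Fix such an $\eps$. Let $W$ be $\frac12V_\eps(x)t+\frac14\zeta(x)(t-\rho(x))^2$ times a cut-off in $t$ that equals $1$ near the range of $|\sigma|^2$. The cut-off changes neither the first nor the second derivative at $\sigma$. Finally, $i\sigma$ lies in the kernel of $F''(\sigma)$ and is not orthogonal to $i\sigma_*$. So $F''(\sigma)$ is coercive on $\{i\sigma\}^\perp$ too.
\end{proof}

The planar counterpart needs only Lemma \ref{mod}. Let $\sigma=f(|x|)e^{im\theta}$, where $f>0$ is smooth on $(0,\infty)$, $f(s)=s^m$ for small $s$, and $f$ is the modified Bessel function $K_m$ for large $s$. Then $V=\Delta\sigma/\sigma-1$ is real, radial, smooth and compactly supported. Defining $W$ as above with $\rho=f^2$, we obtain:
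\begin{equation}\label{pin2}
\sigma\hbox{ is a critical point of \eqref{F} on }\R^2,\hbox{ and }F''(\sigma)\hbox{ is coercive on }\{i\sigma\}^\perp .
\end{equation}
Here $W(x,t)=W_0(|x|^2,t)$ with $W_0\in C_0^\infty(\R^2)$.

\section{Proofs of Theorem \ref{Th1} and Theorem \ref{Th3}}\label{sec:main}

Let $Q$ be the positive radial $H^1$-solution of $-\Delta Q+Q=Q^2$ in $\R^N$. It is smooth and decays exponentially with its derivatives. Also $Q'(s)<0$ for $s>0$ and $Q''(0)<0$. We use the following result of Weinstein \cite{We85,We86} and Kwong \cite{Kwong}, valid since $2<1+4/N$. The Hessian of $\int\frac12|\nabla v|^2+\frac12|v|^2-\frac13|v|^3$ at $Q$ vanishes on $\mathcal N=\mathrm{span}\{iQ,\partial_1Q,\dots,\partial_NQ\}$ and is coercive on $(\mathcal N\oplus\R Q)^\perp$. Consequently, after adding $\Lambda\la Q,w\ra^2$ with large $\Lambda$, it is nonnegative, has kernel $\mathcal N$, and is coercive on $\mathcal N^\perp$.

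Let $N=3$. Let $p_1,\dots,p_4$ be unit vectors forming a regular tetrahedron, so that $\sum p_j=0$ and $\sum p_j\otimes p_j=\frac43I$. Put
$$\Phi_j(x)=j\,Q\big(\sqrt j\,(x-p_j)\big),\qquad -\Delta\Phi_j+j\Phi_j=\Phi_j^2,\qquad j=1,\dots,4.$$
For $v\in\C^4$ write $\varrho[v]=(|v_1|^2,\dots,|v_4|^2)$. Define smooth functions $s_j$ on $I_j=(0,\max\Phi_j^2)$ by $s_j(\Phi_j(x)^2)=|x-p_j|^2$. On the box $I=\prod I_j$ let
$$X(\varrho)=-\frac38\sum_js_j(\varrho_j)p_j,\qquad h(\varrho)=\frac14\sum_js_j(\varrho_j)-1-|X(\varrho)|^2.$$
Expanding $|x-p_j|^2$ we find
\begin{equation}\label{coord}
X(\varrho[\Phi(x)])=x,\qquad h(\varrho[\Phi(x)])=0\qquad\hbox{whenever }\varrho[\Phi(x)]\in I.
\end{equation}
Fix $\eta\in C_0^\infty(I)$, $\eta\ge0$, and $\delta_0>0$ such that $\eta(\varrho[\Phi(x)])=1$ for $x\in B_{\delta_0}$. Consider on $H^1(\R^3,\C^4)$ the functional
\begin{align*}
\cA_0(v)={}&\int\sum_j\Big(\frac12|\nabla v_j|^2+\frac j2|v_j|^2-\frac13|v_j|^3\Big)+(\eta h^2)(\varrho[v])\,dx\\
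&+\frac\Lambda8\sum_j\big(|v_j|_2^2-|\Phi_j|_2^2\big)^2 .
\end{align*}

\begin{Lem}\label{frame}
For large $\Lambda$, $\Phi$ is a nondegenerate minimum of $\cA_0$. The tangent space $T_0$ of its orbit is a gauge, and $\cA_0''(\Phi)$ is coercive on $T_0^\perp$.
\end{Lem}
\begin{proof}
By \eqref{coord}, $\Phi$ is a critical point. The term $\eta h^2$ contributes $2\int\eta\,(\dot h)^2\ge0$ to the Hessian, where $\dot h$ is the derivative of $h(\varrho[v])$ at $\Phi$ in the direction $w$. For large $\Lambda$, the remaining part is nonnegative and is coercive modulo its kernel. This kernel consists of
$$w_j=i\alpha_j\Phi_j-\xi_j\cdot\nabla\Phi_j,\qquad\alpha_j\in\R,\ \xi_j\in\R^3 .$$
It has finite dimension, so for coercivity it suffices to show that such a $w$ lies in $T_0$ if $\dot h=0$ in $B_{\delta_0}$.

For such a $w$ the variation of $s_j$ is $-2(x-p_j)\cdot\xi_j$. Moreover $\partial h/\partial s_j=\frac14+\frac34x\cdot p_j=:\beta_j(x)$, and the $\beta_j$ are the barycentric coordinates of $x$. Since $x-p_j=\sum_i\beta_i(p_i-p_j)$, we get
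$$\dot h=2\sum_{i<j}\beta_i(x)\beta_j(x)\,(p_i-p_j)\cdot(\xi_i-\xi_j).$$
If this polynomial vanishes on a ball, then it vanishes at the midpoints of the six edges. So $(p_i-p_j)\cdot(\xi_i-\xi_j)=0$ for all $i,j$. Write $\xi_j=Ap_j+b$ with a matrix $A$. The quadratic form of $A$ vanishes on all edge vectors, hence $A$ is skew-symmetric. As $\Phi_j$ is radial about $p_j$, we have $\xi_j\cdot\nabla\Phi_j=(Ax+b)\cdot\nabla\Phi_j$. Thus $w\in T_0$.

The ten generators of rigid motions and phases, applied to $\Phi$, are linearly independent Schwartz functions. Their Gram matrix is invertible, so $T_0$ is a gauge.
\end{proof}

\begin{Prop}\label{one}
For every link $L$ there is a phase invariant $P\in C_0^\infty(\C^5)$, supported in $\{\varrho[z_1,\dots,z_4]\in\supp\eta\}$, with the following property. Equation \eqref{eq} with $G$ given by \eqref{G} and suitable $\omega_j>0$ has a bounded solution $u$ such that\\
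(a) \eqref{coer} holds;\\
(b) $u_5$ carries $L$, and $u_1,\dots,u_4$ carry the empty link;\\
(c) $u_2(x)/u_1(x)\to0$ as $|x|\to\infty$.
\end{Prop}
\begin{proof}
Take $W$ from Proposition \ref{pin} and denote the critical point by $\sigma_0$. After a dilation we may assume that $\supp W\subset B_{\delta_0}\times\R$, at the cost of replacing $\frac12|\sigma|^2$ in \eqref{F} by $\frac{\omega_5}2|\sigma|^2$ with some $\omega_5>0$. Define
$$\widetilde W(\varrho,t)=\eta(\varrho)W(X(\varrho),t),\qquad\cF(v,\sigma)=\int\frac12|\nabla\sigma|^2+\frac{\omega_5}2|\sigma|^2+\widetilde W(\varrho[v],|\sigma|^2)\,dx.$$
The functional $\cF$ is $\Gamma$-invariant, and $\cF(\Phi,\sigma)=F(\sigma)$ by \eqref{coord}. The function $\sigma_0$ and its gradient decay exponentially. The space $T=T_0\times\R\,i\sigma_0$ is a gauge at $(\Phi,\sigma_0)$, because the relevant differential is block triangular with invertible diagonal blocks.

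For $(v,\sigma)\in(\Phi,\sigma_0)+T^\perp$ consider the equations
\begin{equation}\label{IFT}
\cA_0'(v)+\eps\,\partial_v\cF(v,\sigma)=0\ \hbox{ on }T_0^\perp,\qquad\partial_\sigma\cF(v,\sigma)=0\ \hbox{ on }\{i\sigma_0\}^\perp.
\end{equation}
For $\eps=0$ they hold at $(\Phi,\sigma_0)$. Their linearization there is triangular, with coercive diagonal blocks $\cA_0''(\Phi)$ and $F''(\sigma_0)$. The implicit function theorem gives a locally unique solution $(v_\eps,\sigma_\eps)\to(\Phi,\sigma_0)$ as $\eps\to0$.

For $\eps>0$ this is a critical point of $\cA_0+\eps\cF$ on $(\Phi,\sigma_0)+T^\perp$. The Hessian there, at $(w,\varsigma)\in T^\perp$, is at least
$$c\|w\|^2+\eps\big(c\|\varsigma\|^2-C\|w\|\|\varsigma\|-C\|w\|^2\big),$$
with $c,C$ independent of $\eps$. It is coercive for small $\eps>0$. By Lemma \ref{slice} (a), $(v_\eps,\sigma_\eps)$ is a nondegenerate minimum of $\cA_0+\eps\cF$ on $H$. Its Euler--Lagrange equations show that the convergence holds in $H^2$, and hence uniformly.

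Set $u=(v_\eps,\sqrt\eps\,\sigma_\eps)$ and $\omega_j=j+\frac\Lambda2(|u_j|_2^2-|\Phi_j|_2^2)$ for $j\le4$. With $\varrho=\varrho[z_1,\dots,z_4]$, let
$$P(z)=-\chi(|z_5|^2)\,(\eta h^2)(\varrho)-\eps\widetilde W(\varrho,|z_5|^2/\eps),$$
where $\chi\in C_0^\infty(\R)$ equals $1$ near the range of $|u_5|^2$. Then $u$ solves \eqref{eq}. The coercivity just proved is \eqref{coer}, even with the sum restricted to $j\le4$.

Each component of $(v_\eps,\sigma_\eps)$ solves a linear Schr\"odinger equation with a real potential. As $\eps\to0$, these potentials converge uniformly to those of $\Phi_j$ and $\sigma_0$. Each $\Phi_j$ carries the empty link. So Lemma \ref{carry} (b) gives (b) for small $\eps$.

We may also assume that $\omega_1<\frac32<\omega_2$. For large $|x|$ the function $P$ vanishes near $u(x)$. There we have $\re u_1>0$ and $(-\Delta+\omega_1)\re u_1\ge0$, while $(-\Delta+\frac32)|u_2|\le0$ by Kato's inequality. By comparison, $\re u_1\ge cK(\sqrt{\omega_1}\,x)$ and $|u_2|\le CK(\sqrt{3/2}\,x)$ for large $|x|$. This proves (c).
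\end{proof}

We now use the scaling
\begin{equation}\label{scal}
u^\lambda=\lambda^2u(\lambda\,\cdot),\qquad P^\lambda=\lambda^6P(\lambda^{-2}\,\cdot),\qquad\omega_j^\lambda=\lambda^2\omega_j .
\end{equation}
It preserves the cubic terms of $G$ and equation \eqref{eq}. It also preserves \eqref{coer}, with the rescaled gauge and with $\Lambda^\lambda=\lambda^{N-2}\Lambda$. Since $\Lambda^\lambda|u_j^\lambda|_2^2=\lambda^2\Lambda|u_j|_2^2$, the hypothesis of Lemma \ref{stab} (b) holds for small $\lambda$. Moreover $\|P^\lambda\|_{C^2}\to0$ as $\lambda\to0$.

\begin{proof}[Proof of Theorem \ref{Th1}]
Let $L_1,L_2,\dots$ represent the countably many link types, and let $P_n$, $u^{(n)}$ be given by Proposition \ref{one}. We rescale them by \eqref{scal} with numbers $\lambda_n$ chosen inductively, and keep the same notation. We take $\lambda_n$ so small that
\begin{itemize}
\item[(i)] $\|P_n\|_{C^2}\le2^{-n}\delta$ and $\supp P_n\subset\{|z|\le1/n\}$;
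\item[(ii)] $u^{(n)}$ satisfies the hypothesis of Lemma \ref{stab} (b);
\item[(iii)] for $i<n$, the range of $u^{(n)}$ does not meet $\supp P_i$, and the range of $u^{(i)}$ does not meet $\supp P_n$.
\end{itemize}
The first part of (iii) can be achieved because $0\notin\supp P_i$. For the second part, note that on $\supp P_n$ we have $|z_1|\le C\lambda_n^2$ and $|z_2|\ge c|z_1|$, where $c,C>0$ depend only on $\eta$. By Proposition \ref{one} (b) and (c), the set $\{|u_2^{(i)}|\ge c|u_1^{(i)}|\}$ is compact, and $|u_1^{(i)}|$ has a positive lower bound on it. So the second part holds for small $\lambda_n$.

Let $P=\sum_nP_n$. By (i), the series converges in $C^2$ and is locally finite outside the origin. Thus $G$ satisfies (G1) and (G2). By (iii), $P$ and $P_n$ have the same first and second derivatives at every point of the range of $u^{(n)}$. Hence $u^{(n)}$ solves \eqref{eq} and satisfies \eqref{coer} for this $G$. It has vortex link $L_n$, and Lemma \ref{stab} gives stability for both systems.
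\end{proof}

\begin{proof}[Proof of Theorem \ref{Th3}]
We repeat the construction of Proposition \ref{one} with the single soliton $\Phi=Q$ and with $h=0$. Lemma \ref{frame} is then the result of Weinstein and Kwong, with $T_0=\mathcal N$.

Since $Q''(0)<0$, there is a smooth function $s$, defined on an open interval containing $(0,Q(0)^2]$, with $s(Q(x)^2)=|x|^2$. Take $\eta\in C_0^\infty$ supported in the positive part of this interval and equal to $1$ near $Q(0)^2$. Use \eqref{pin2} in place of Proposition \ref{pin}. After a dilation, $\widetilde W(\varrho,t)=\eta(\varrho)W_0(s(\varrho),t)$ satisfies $\widetilde W(Q(x)^2,t)=W(x,t)$ for all $x$. Solving \eqref{IFT} we obtain a solution $u$ of \eqref{eq} that satisfies \eqref{coer}, with only $j=1$ in the sum. By Lemma \ref{slice} (b), $u$ is a local minimizer of \eqref{pen} with only this term. In particular, it is a local minimizer of $J$ under the constraint on $v_1$.

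If $R_\vartheta$ is the rotation by $\vartheta$, then the map $(v,\sigma)\mapsto(v\circ R_{-\vartheta},e^{im\vartheta}\sigma\circ R_{-\vartheta})$ fixes $(Q,\sigma_0)$. It also preserves $T$ and the functionals. By local uniqueness it fixes $(v_\eps,\sigma_\eps)$, so $u$ has the stated form. We finish by rescaling with a small $\lambda$ and applying Lemma \ref{stab}.
\end{proof}

\section{Proof of Theorem \ref{Th2}}\label{sec:quartic}

Fix $L$, and let $q_1,\dots,q_5$ be the charges of the corresponding solution of \eqref{KG} in Theorem \ref{Th1}. Let $U\in C^2(\C^5\times\R^l)$ be phase invariant, with $U(0)=0$, $\nabla U(0)=0$ and $D^2U(0)>0$. We call $U$ {\em good} if the functional \eqref{AU} has a bounded nondegenerate minimum $u$ such that $u_5$ carries $L$ and $u_1,\dots,u_4$ carry the empty link.

This notion involves $U$ only near the range of $u$. Whenever we use $\cA_U$, we may therefore multiply $U$ by a radial cut-off that equals $1$ on a large ball. By the proof of Theorem \ref{Th1} and Lemma \ref{stab} (b), there is a good $U$ with $l=0$.

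\begin{Lem}\label{open}
Let $U$ be good. If $U_n$ are phase invariant, $U_n(0)=0$, $\nabla U_n(0)=0$ and $U_n\to U$ in $C^2_{loc}$, then $U_n$ is good for large $n$.
\end{Lem}
\begin{proof}
After a common cut-off, $\cA_{U_n}\to\cA_U$ in $C^2$ on a ball around $u$. Lemma \ref{slice} (c) gives nondegenerate minima $u_n\to u$ in $H$. By the equations, they converge in $H^2$ and uniformly, so the cut-off is inactive.

By phase invariance, $\nabla_jU(z)=b_j(z)z_j$ for $j\le5$. Here $b_j$ is real and continuous, being the second derivative of $U$ in the direction $iz_j/|z_j|$ (in any unit direction of the $j$-th factor if $z_j=0$). So the potentials $b_j(u)-\Omega_j^2$ of the component equations converge uniformly, and Lemma \ref{carry} (b) applies.
\end{proof}

\begin{Lem}\label{med}
Let $U=U_0+ab$ be a good polynomial. Suppose that $a,b$ are phase invariant homogeneous polynomials with $\deg a=2$ and $\deg b\ge2$. Then for some $\kappa,s>0$ the polynomial
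$$\widehat U(z,y)=U_0(z)+\frac\kappa2\big(sy-a(z)\big)^2+sy\,b(z),$$
which has one more real variable $y$, is good.
\end{Lem}
\begin{proof}
With $Y=sy$ and $f=a-b/\kappa$ we have
$$\widehat U=U_\kappa+\frac\kappa2(Y-f)^2,\qquad U_\kappa=U-\frac{b^2}{2\kappa}.$$
By Lemma \ref{open} we may fix $\kappa$ such that $U_\kappa$ is good. Let $u$ be the corresponding minimum and $T$ its gauge. Cut off $U_\kappa$ and $f$ outside a large ball. Then $v\mapsto f(v)$ is $C^2$ from $H$ to $L^2$. Let $R_s=(1-\Delta/(\kappa s^2))^{-1}$ and $\mathcal Q_s(Y)=\int\kappa Y^2+s^{-2}|\nabla Y|^2$. Completing the square gives
\begin{equation}\label{sq}
\cA_{\widehat U}(v,y)=\cA_s(v)+\frac12\mathcal Q_s\big(Y-R_sf(v)\big),\qquad\cA_s(v):=\cA_{U_\kappa}(v)+\frac\kappa2\la f(v),(1-R_s)f(v)\ra.
\end{equation}
For $\vartheta\in[0,2]$ the symbol of $1-R_s$ is at most $C(|\xi|/s)^\vartheta$. For $v,w$ bounded in $H$, the function $f(v)$ is bounded in $H^1$ and $f''(v)[w,w]$ is bounded in $L^2$. Since $|f'(z)|\le C|z|$, the function $f'(v)w$ is bounded in $W^{1,3/2}(\R^3)\subset H^{1/2}(\R^3)$. It follows that $\cA_s\to\cA_{U_\kappa}$ in $C^2$ on a ball around $u$ as $s\to\infty$.

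Lemma \ref{slice} (c) gives nondegenerate minima $u_s\to u$ of $\cA_s$. Their equation is that of $\cA_{U_\kappa}$ with the additional term
$$\kappa\big[(1-R_s)f(u_s)\big]\nabla f(u_s).$$
This term tends to $0$ in $L^2$, so $u_s\to u$ in $H^2$ and the cut-offs are inactive. Moreover $f(u_s)$ is bounded in $H^2$, hence $(1-R_s)f(u_s)\to0$ in $H^{7/4}\subset L^\infty$. Since $f$ is phase invariant, the potentials of the component equations are real and converge uniformly. By Lemma \ref{carry} (b), the components of $u_s$ carry the required links.

By \eqref{sq}, the bounded pair $v=u_s$, $Y=R_sf(u_s)$ is a critical point of $\cA_{\widehat U}$. Its Hessian at $(w,Z)$ equals
$$\cA_s''(u_s)[w,w]+\mathcal Q_s\big(Z-R_sf'(u_s)w\big),$$
which is coercive on $T^\perp\times H^1$. The space $T\times\{0\}$ is a gauge. Finally, the quadratic part of $\widehat U$ is that of $U$ plus $\frac12\kappa s^2y^2$, so $D^2\widehat U(0)>0$.
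\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
Approximate a good $U$ on $\C^5$ in $C^2_{loc}$ by polynomials, average over the phases, and subtract the value at $0$. By Lemma \ref{open} we obtain a good polynomial.

A phase invariant polynomial is a sum of monomials in the $|z_j|^2$ and the real variables. Write it as $S+R$, where $S$ is a sum of squares of polynomials of degree at most two and $R$ is a sum of such monomials. Initially $S=0$. A monomial of $R$ of degree $D\ge4$ factors as $ab$, where $a$ is some $|z_j|^2$ or a product of two real variables. Lemma \ref{med} replaces it by a square, which we add to $S$, and by a monomial of degree $D-1$. After finitely many steps we reach a good polynomial $S+R$ with $\deg R\le3$.

By Lemma \ref{open}, $U=S+R+\eps|z|^4$ is good for small $\eps>0$. It has degree four and tends to $\infty$ at infinity. The function $G=\frac12|z|^2-U$ satisfies (G1) and (G2) without any cut-off. Lemma \ref{stab} (c) completes the proof.
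\end{proof}

\appendix
\section{Estimates near a link}

We keep the notation of Section \ref{sec:pin}. Near a point of $L$ there are smooth coordinates $(y,t)\in\R^2\times\R$ in which $r\simeq|y|$ and $\rho\simeq|y|^2$. The weight $|y|^2$ is $2$-admissible on $\R^2$ \cite[Corollary 15.35]{HKM}, and hence on $\R^2\times\R$ \cite{BB}. This means that it is doubling and supports a Poincar\'e inequality.

Consequently the following facts \cite[Chapters 3 and 6]{HKM} hold near $L$ for $\mathcal L=\dv(\rho\nabla\,\cdot)$ in the weighted Sobolev space. Subsolutions are locally bounded above. The Dirichlet problem in small balls is solvable, and the comparison principle holds. For some $\nu>0$, solutions of $\mathcal Lv=0$ satisfy
$$\osc_{B_{\vartheta s}}v\le C\vartheta^\nu\osc_{B_s}v,\qquad 0<\vartheta<1,$$
on concentric small balls.

\begin{Lem}\label{holder}
Suppose that $\phi$ lies in the weighted Sobolev space near $L$ and $|\mathcal L\phi|\le Cr$. Then $\phi$ is continuous and $|\nabla\phi|\le Cr^{\alpha-1}$ near $L$, for some $\alpha\in(0,1)$.
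\end{Lem}
\begin{proof}
We have $\Delta r=1/r+O(1)$ and $\nabla r\cdot\nabla\log\rho=2/r+O(1)$. Hence $\mathcal Lr\ge cr$ near $L$. This holds weakly across $L$, because $\rho\nabla r$ is Lipschitz. For large $A$, therefore, $\phi+Ar$ is a subsolution and $\phi-Ar$ is a supersolution. In particular, $\phi$ is bounded near $L$.

Let $B_s$ be a small ball centered on $L$, and let $v$ solve $\mathcal Lv=0$ in $B_s$ with the boundary values of $\phi$. By comparison, $|\phi-v|\le As$. Thus
$$\osc_{B_{\vartheta s}}\phi\le C\vartheta^\nu\osc_{B_s}\phi+2As.$$
Iteration with a small fixed $\vartheta$ gives $\osc_{B_s}\phi\le Cs^\alpha$, uniformly in the center. On the ball of radius $r(x)/2$ around $x\notin L$ we have $|\Delta\phi+\nabla\log\rho\cdot\nabla\phi|\le C/r$ and $|\nabla\log\rho|\le C/r$. The interior gradient estimate gives $|\nabla\phi(x)|\le Cr(x)^{\alpha-1}+C$.
\end{proof}

\begin{Lem}\label{kernel}
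For small $\eps>0$,
\begin{align*}
\big|g*(r^\beta1_\eps)\big|_\infty&\le C\eps^{\beta+2}|\log\eps|&&\hbox{if }-2<\beta\le0,\\
\big||\nabla g|*(r^\beta1_\eps)\big|_\infty&\le C\eps^{\beta+1}&&\hbox{if }-1<\beta\le0.
\end{align*}
\end{Lem}
\begin{proof}
Cover $L$ by finitely many charts as above, each relatively compact in a larger chart. If the point of evaluation lies outside the larger chart, then the kernels are bounded and the contribution is $O(\eps^{\beta+2})$. Otherwise let it have coordinates $(y_0,t_0)$. Use $g(x)\le C|x|^{-1}$ and $|\nabla g(x)|\le C|x|^{-2}$, and integrate in $t$ first. This leaves
$$C\int_{|y|<C\eps}|y|^\beta\Big(1+\log_+\frac1{|y-y_0|}\Big)dy\qquad\hbox{and}\qquad C\int_{|y|<C\eps}\frac{|y|^\beta}{|y-y_0|}\,dy .$$
By the Hardy--Littlewood rearrangement inequality, both integrals are largest for $y_0=0$. This gives the stated bounds.
\end{proof}

\end{document}
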